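\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{thm}
\def\ann{\operatorname{Ann}}
\def\db{\mathsf{D^b}}
\def\ds{\mathsf{D^{sg}}}
\def\dc{\overline{\mathsf{D}}{}^{\mathsf{sg}}}
\def\depth{\operatorname{depth}}
\def\End{\operatorname{End}}
\def\Ext{\operatorname{Ext}}
\def\ge{\geqslant}
\def\H{\operatorname{H}}
\def\HH{\mathcal{H}}
\def\Hom{\operatorname{Hom}}
\def\id{\mathrm{id}}
\def\K{\operatorname{K}}
\def\le{\leqslant}
\def\ltensor{\otimes^{\mathbf{L}}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\rhom{\operatorname{\mathbf{R}Hom}}
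\def\sing{\operatorname{Sing}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\T{\mathsf{T}}
\def\thick{\operatorname{thick}}
\def\Tor{\operatorname{Tor}}
\def\U{\mathsf{U}}
\def\V{\mathsf{V}}
\def\VV{\operatorname{V}}
\def\ZZ{\mathbb{Z}}
\begin{document}
\title[Negative self-extensions and $t$-structures]{Negative self-extensions\\ and $t$-structures of singularity categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a nonzero object of the singularity category of a commutative noetherian local ring has a self-extension of negative degree whenever it is killed by the maximal ideal.
From this we deduce that, over an arbitrary commutative noetherian ring, no triangulated subcategory of the singularity category has a $t$-structure with nonzero heart, and we classify the $t$-structures of the idempotent complete singularity category.
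We also determine which thick subcategories of the bounded derived category with connected support have a nontrivial $t$-structure.
\end{abstract}
\maketitle

\section{Introduction}

Three triangulated categories are attached to a commutative noetherian ring $R$: the category of perfect complexes, the bounded derived category $\db(R)$ of finitely generated modules, and the quotient of the second by the first, which is the {\em singularity category} $\ds(R)$.
Much is known about the $t$-structures of the first two.
Alonso Tarr\'{\i}o, Jerem\'{\i}as L\'opez and Saor\'{\i}n \cite{AJS} classified those of $\db(R)$ in the presence of a dualizing complex.
Takahashi \cite{T} extended the classification to CM-excellent rings of finite Krull dimension, by means of Faltings' annihilator theorem for complexes.
For perfect complexes there are the nonexistence theorems of Smith \cite{Sm} and Neeman \cite{N}.

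The subject of this paper is the third category, together with all of its triangulated subcategories.
We impose no hypothesis on $R$, and we work in the idempotent completion $\dc(R)$ of $\ds(R)$.
Our starting point is a nonvanishing theorem.

\begin{thm}[Theorem \ref{neg}]\label{A}
Let $(R,\m)$ be a commutative noetherian local ring, and let $X$ be a nonzero object of $\dc(R)$ with $\m\cdot\id_X=0$.
Then $\Hom(X,X[i])\ne0$ for some $i<0$.
\end{thm}

\noindent
For the residue field, negative self-extensions are visible in the computations of stable cohomology by Avramov and Veliche \cite{AV}.
Over an artinian Gorenstein ring the theorem follows from Auslander--Reiten duality.
Over a Gorenstein ring of dimension $d>0$ that duality produces a class of degree $d-1\ge0$, and over other rings it is not available.

Theorem \ref{A} leads to our main result.
Call a subset $W$ of the singular locus $\sing R$ {\em split} if both $W$ and $\sing R\setminus W$ are specialization-closed.

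\begin{thm}[Theorems \ref{heart} and \ref{class}]\label{B}
Let $R$ be any commutative noetherian ring.
\begin{enumerate}[\rm(1)]
\item
Every $t$-structure of every triangulated subcategory of $\dc(R)$ has zero heart.
In particular, no nonzero triangulated category with a bounded $t$-structure admits a fully faithful exact functor to $\dc(R)$.
\item
Taking the support of the aisle is a bijection from the $t$-structures of $\dc(R)$ to the split subsets of $\sing R$.
If $R$ is local, then neither $\ds(R)$ nor $\dc(R)$ has a nontrivial $t$-structure or a nontrivial semiorthogonal decomposition.
\end{enumerate}
\end{thm}

\noindent
The closest earlier result that we know is in \cite[Appendix A]{Ko}: the whole category $\ds(R)$ has no {\em bounded} $t$-structure when $R$ is a nonregular quasi-excellent ring of finite Krull dimension.
Theorem \ref{B} covers all $t$-structures and all rings, and its first part covers all subcategories, although no classification of these subcategories is available in general.
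The contrast with the graded case is sharp: by Orlov's theorem \cite{O}, graded singularity categories often contain exceptional collections or derived categories of projective varieties.

The same approach applies to thick subcategories of $\db(R)$.
Call a specialization-closed set {\em indecomposable} if it is not the disjoint union of two nonempty specialization-closed sets.

\begin{thm}[Theorem \ref{thick}]\label{C}
Let $R$ be a commutative noetherian ring, and let $\T$ be a nonzero thick subcategory of $\db(R)$ whose support $Z$ is indecomposable.
Then $\T$ has a nontrivial $t$-structure if and only if it consists of all the objects of $\db(R)$ supported in $Z$.
\end{thm}

\noindent
For the perfect complexes over an irreducible ring of finite Krull dimension, this recovers \cite[Theorem 6.5]{Sm}.
When $\spec R$ is connected, it says that $\db(R)$, the category treated in \cite{AJS,T}, is the only thick subcategory of full support with a nontrivial $t$-structure.

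Section 2 collects basic facts on singularity categories and the complexes that compute their morphisms.
In Section 3 we prove Theorem \ref{A} by combining a trace argument in depth zero with a system of higher homotopies.
Theorem \ref{B} is proved in Section 4, and Theorem \ref{C} in Section 5.

\section{Preliminaries}

Here we fix terminology and record the facts that the later sections rely on.

\begin{conv}
Throughout, $R$ is a commutative noetherian ring, complexes are indexed cohomologically, and subcategories are strictly full.
We write $\K(y_1,\dots,y_n)$ for the Koszul complex, which lives in degrees $-n,\dots,0$, and $\thick X$ for the smallest thick subcategory containing $X$.
The graded commutator is denoted by $[-,-]$.
\end{conv}

\begin{dfn}
A {\em $t$-structure} \cite{BBD} of a triangulated category $\T$ is given by a pair $(\U,\V)$ of subcategories, its {\em aisle} and {\em coaisle}, such that $\U[1]\subseteq\U$, $\V[-1]\subseteq\V$, $\Hom(\U,\V)=0$, and every object $X$ fits into an exact triangle $A\to X\to B\to A[1]$ with $A\in\U$ and $B\in\V$.
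It is {\em trivial} if $\U=0$ or $\V=0$.
It is {\em bounded} if each $X$ satisfies $X[i]\in\U$ and $X[-i]\in\V$ for $i\gg0$.
Its {\em heart} is $\U\cap\V[1]$.
\end{dfn}

\begin{rem}\label{stable}
Each of $\U,\V$ is the orthogonal of the other.
The heart is an abelian category, and its objects $H$ satisfy $\Hom(H,H[i])=0$ for $i<0$.
The heart is zero if and only if $\U$ and $\V$ are closed under all shifts, that is, they form a {\em semiorthogonal decomposition}.
\end{rem}

The idempotent completion $\dc(R)$ of $\ds(R)$ is an $R$-linear triangulated category \cite{BS}.
Every object of $\ds(R)$ is a shift of a finitely generated module, and for finitely generated modules $M,N$ one has
\[
\Hom_{\ds(R)}(M,N)\cong\varinjlim_j\underline{\Hom}_R(\Omega^jM,\Omega^jN);\tag{$*$}
\]
see \cite{KV,Be}.
Here $\Omega^j$ is the $j$th syzygy, and $\underline{\Hom}$ is taken modulo the maps factoring through projective modules.

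\begin{lem}\label{basic}
\begin{enumerate}[\rm(1)]
\item
Let $R\to S$ be a flat homomorphism of commutative noetherian rings.
Then $\Hom(X,Y)\otimes_RS\cong\Hom(X\otimes_RS,Y\otimes_RS)$ for all $X,Y\in\dc(R)$.
\item
If $R$ is a complete local ring, then $\ds(R)$ is idempotent complete.
\item
Let $(R,\m,k)$ be local and $X\in\dc(R)$.
If $\Hom(X,k[i])=0$ for all $i$, or if $\Hom(k,X[i])=0$ for all $i$, then $X=0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For $\ds(R)$ this follows from $(*)$, and it passes to direct summands.

(2) We argue as Chen \cite{Ch} does for artinian rings.
By $(*)$, an idempotent endomorphism of a module $M$ in $\ds(R)$ comes from an idempotent of $\underline{\End}_R(\Omega^jM)$ for some $j$.
Lift it to $f\in\End_R(\Omega^jM)$.
The commutative module-finite algebra $R[f]$ is a finite product of local rings, so idempotents of its quotients lift to it.
Hence $f$ can be chosen idempotent, and then it splits.

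(3) By (1) and (2), we may assume that $R$ is complete and $X\in\db(R)$.
Let $K$ be the Koszul complex on generators of $\m$.
The complex $X\otimes K$ has cohomology of finite length, so it lies in both $\thick k$ and $\thick X$.
Either hypothesis therefore gives $\End(X\otimes K)=0$ in $\ds(R)$, so $X\otimes K$ is perfect.
Since $X\ltensor k$ is a direct summand of $(X\otimes K)\ltensor k$, the complex $X$ is perfect too.
\end{proof}

\begin{dfn}
For an object $X$ of $\dc(R)$ or of $\db(R)$, let $\supp X$ be the set of primes $\p$ such that $X_\p$ is nonzero in $\dc(R_\p)$ or in $\db(R_\p)$, respectively.
As morphisms localize, $\supp X=\VV(\ann_R\id_X)$.
The support of a subcategory is the union of the supports of its objects.
\end{dfn}

We compute morphisms by Vogel's construction of stable cohomology, for which we refer to \cite{AV}.

\begin{dfn}
Let $R$ be local.
Consider graded modules $F,G$ whose components are free of finite rank and vanish in degrees $\gg0$.
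Let $\HH^n(F,G)$ be the module of maps $F\to G$ of degree $n$, modulo those which vanish on $F^i$ for all $i\ll0$.

A {\em tail} is such a module $F$ with an element $d\in\HH^1(F,F)$ satisfying $d^2=0$.
It is {\em exact} if $\H^i(F)=0$ for $i\ll0$.
For tails $F$ and $G$, the differential $f\mapsto df-(-1)^{|f|}fd$ makes $\HH(F,G)$ a complex.
\end{dfn}

\begin{rem}\label{tail}
\begin{enumerate}[(1)]
\item
Every tail is represented by a complex: take a representative of $d$ and replace it by zero on $F^i$ for $i\ge i_0$, where $i_0\ll0$.
Thus the exact tails are those of the free resolutions of objects of $\db(R)$.
For exact tails, $(*)$ says that $\H^n\HH(F,G)\cong\Hom_{\ds(R)}(F,G[n])$.
\item
We have $\HH^n(F,G)=\varinjlim_{j\to-\infty}\prod_{i\le j}\Hom_R(F^i,G^{i+n})$.
Since $R$ is noetherian, this is a flat module, and $\HH(F,G)\otimes_RR/I=\HH(F/IF,G/IG)$ for each proper ideal $I$, the right side being formed over $R/I$.
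\item
Tensoring with any complex of flat modules preserves short exact sequences of complexes, and therefore preserves quasi-isomorphisms between {\em bounded} complexes.
In particular, if $I$ is generated by a regular sequence $x_1,\dots,x_r$, then $\HH(F/IF,G/IG)$ is quasi-isomorphic to $\HH(F,G)\otimes\K(x_1,\dots,x_r)$.
\end{enumerate}
\end{rem}

\section{Negative self-extensions in singularity categories}

This section proves Theorem \ref{neg}.
Throughout it, $(R,\m,k)$ is a local ring.
We first single out the morphisms from which nonzero morphisms in the opposite direction can be produced.

\begin{dfn}
Let $F,G$ be tails.
A homogeneous cycle $u\in\HH(G,F)$ is {\em essential} if $\H^i(u\otimes k)\ne0$ for infinitely many $i<0$.
\end{dfn}

The next lemma replaces duality for rings that need not be Gorenstein.
Its proof uses a supertrace, in the spirit of Murfet's formula \cite{Mu} for the duality over Gorenstein isolated singularities.

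\begin{lem}\label{trace}
Let $F,G$ be exact tails, and let $u\in\HH^m(G,F)$ be an essential cycle.
\begin{enumerate}[\rm(1)]
\item
If $\depth R=0$, then $\H^{-m-1}\HH(F,G)\ne0$.
\item
In any case, $\H^i\HH(F,G)\ne0$ for some $i\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) After shifting $F$ we have $m=0$.
Represent $F,G$ by complexes and discard contractible summands, so that both are minimal.
Represent $u$ by a graded map.
Choose $i$ so that $u^i\otimes k\ne0$, and so small that $\H^j(G)=0$ and $ud=du$ on $G^j$ for all $j\le i$.
There are $g\in G^i$ and $\lambda\in\Hom_R(F^i,R)$ with $\lambda(u(g))=1$.

Take a nonzero element $s$ of the socle of $R$.
Define $z:F\to G$ by $z(f)=s\lambda(f)g$ on $F^i$, and by zero in the other degrees.
Minimality gives $dz=0=zd$.
As $G$ is exact in degrees at most $i$, descending induction on the degree produces a map $w:F\to G$ of degree $-1$ which vanishes on $F^j$ for $j>i$ and satisfies $dw+wd=z$.
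The image of $z$ in $\HH(F,G)$ is zero, so $w$ defines a cycle of $\HH(F,G)$.

Suppose that this cycle is a boundary.
Then $w=dv-vd$ in degrees $\ll0$ for some $v$ of degree $-2$, which we may take to vanish on $F^j$ for $j\ge i$.
The map $b=w-(dv-vd)$ vanishes on $F^j$ both for $j>i$ and for $j\ll0$, and $db+bd=z$.
Since $b$ takes values in $G^{<i}$, we get
$$
uz=d(ub)+(ub)d.
$$
Only finitely many components of $ub$ are nonzero, and the trace of $d(ub)$ on $F^j$ equals the trace of $(ub)d$ on $F^{j-1}$.
Hence $\sum_j(-1)^j\operatorname{tr}(uz|_{F^j})=0$.
But this sum equals $(-1)^is\lambda(u(g))=\pm s\ne0$, a contradiction.

(2) Let $I$ be generated by a maximal regular sequence in $\m$.
As $R/I$ has finite projective dimension, $F/IF$ and $G/IG$ are exact tails over $R/I$, and $u$ remains essential.
By (1) the complex $\HH(F/IF,G/IG)$ is not acyclic.
By Remark \ref{tail}(3), neither is $\HH(F,G)$.
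\end{proof}

We shall need to differentiate with respect to a regular sequence.
Over a singular ring this is possible even in mixed characteristic.

\begin{lem}\label{der}
Suppose that $R$ is not regular, and put $r=\depth R$.
There exist a regular sequence $x_1,\dots,x_r$ in $\m$ and derivations $D_1,\dots,D_r:R\to k$ such that $D_j(x_l)=\delta_{jl}$.
\end{lem}

\begin{proof}
Let $p\ge0$ be the characteristic of $k$, and put $E=\m/(\m^2+pR)$.
As $R$ is not regular, $\dim_kE\ge\dim_k\m/\m^2-1\ge\dim R\ge r$.
By prime avoidance we can choose $x_j\in\m$ successively, for $j\le r$, outside the associated primes of $R/(x_1,\dots,x_{j-1})$ and outside the ideal $\m^2+(p,x_1,\dots,x_{j-1})$.
This gives a regular sequence that is linearly independent in $E$.

The artinian local ring $R/(\m^2+pR)$ contains a field, so it has a coefficient field and can be written as $k\oplus E$.
The projection $R\to E$ is then a derivation.
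Compose it with linear forms on $E$ dual to $x_1,\dots,x_r$.
\end{proof}

We come to the main result of the section.
Assuming that it fails, we build a tail over a ring of depth zero with an essential endomorphism of large degree, and contradict Lemma \ref{trace}(1).

\begin{thm}\label{neg}
Let $X$ be a nonzero object of $\dc(R)$ with $\m\cdot\id_X=0$.
Then $\Hom(X,X[i])\ne0$ for some $i<0$.
\end{thm}

\begin{proof}
By Lemma \ref{basic}(1)(2), we may assume that $R$ is complete and that $X$ is given by an exact tail $(F,d)$.
Let $C$ be the differential graded algebra $\HH(F,F)$, whose differential is $[d,-]$.
By hypothesis $\m\H^0(C)=0$.
Assume that the assertion is false, that is,
\begin{equation}\label{van}
\H^i(C)=0\quad\text{for all }i<0.
\end{equation}
Since $X\ne0$, the ring $R$ is not regular.
Put $r=\depth R$, and take $x_j$ and $D_j$ as in Lemma \ref{der}.
Let $y_1,\dots,y_n$ generate $\m$, and put $N=n+1$.
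With central variables $t_1,\dots,t_r$ of degree $2$, form the graded algebra
$$
A=C\otimes_RR[t_1,\dots,t_r]/(t_1^{2N},\dots,t_r^{2N}).
$$
Let $J$ be its nilpotent ideal $(t_1,\dots,t_r)$, and put $\omega=x_1t_1+\cdots+x_rt_r\in A^2$.
We use multi-index notation $t^\alpha$.
The first step is the construction of higher homotopies due to Shamash \cite{Sh} and Eisenbud \cite{E}, carried out inside $C$.

\begin{claim}\label{c1}
There is an element $\sigma\in A^1$ such that $\sigma\equiv d\pmod J$ and $\sigma^2=\omega$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c1}]
Choose $h_j\in C^{-1}$ with $[d,h_j]=x_j$.
Then $\sigma=d+\sum_jh_jt_j$ satisfies $\sigma^2\equiv\omega\pmod{J^2}$.
Suppose that $\sigma\equiv d\pmod J$ and that $\varepsilon=\sigma^2-\omega$ lies in $J^l$ for some $l\ge2$.
Write $\varepsilon=\sum\varepsilon_\alpha t^\alpha$.
Since $\sigma$ commutes with $\varepsilon$, each $\varepsilon_\alpha$ with $|\alpha|=l$ is a cycle of $C$ of degree $2-2l<0$.
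By \eqref{van} we have $\varepsilon_\alpha=[d,\gamma_\alpha]$ for some $\gamma_\alpha\in C^{1-2l}$.
The square of $\sigma-\sum_{|\alpha|=l}\gamma_\alpha t^\alpha$ is congruent to $\omega$ modulo $J^{l+1}$.
As $J$ is nilpotent, finitely many such corrections suffice.
\end{proof}

Since $\omega$ is central, $[\sigma,-]$ has square zero.
We regard $A$ as a differential graded algebra with this differential, which is linear over $R[t_1,\dots,t_r]$.
Its components are flat $R$-modules by Remark \ref{tail}(2).
The next claim starts from the familiar device of differentiating a matrix factorization.

\begin{claim}\label{c2}
For each $1\le j\le r$ there is an element $u_j\in A^{2N-1}$ such that $[\sigma,u_j]=t_j^N$.
\end{claim}

\begin{proof}[Proof of Claim \ref{c2}]
Fix bases of the modules $F^i$.
Applying $D_j$ to matrix entries, and treating $t_1,\dots,t_r$ as constants, we get a derivation $D_j:A\to A\otimes_Rk$ of degree $0$.
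From $\sigma^2=\omega$ we obtain
$$
\sigma D_j(\sigma)+D_j(\sigma)\sigma=t_j\quad\text{in }A\otimes_Rk.
$$
Thus $t_j$ is a boundary of $A\otimes_Rk$, and it kills $\H(A\otimes_Rk)$.
The complex $K=\K(y_1,\dots,y_n)$ has at most $N$ nonzero cohomology modules, and they are $k$-vector spaces.
Filtering $K$ by its soft truncations and using Remark \ref{tail}(3), we find that $t_j^N$ kills $\H(A\otimes_RK)$.
It is therefore enough to prove that the natural map $\H(A)\to\H(A\otimes_RK)$ is injective.

Each complex $J^l/J^{l+1}$ is a direct sum of copies of $C[-2l]$.
So \eqref{van} gives $\H^0(J)=0$, and the map $\H^0(A)\to\H^0(C)$ is injective.
Hence $y_l=[\sigma,a_l]$ for some $a_l\in A^{-1}$.
Left multiplication by $a_l$ is an $R$-linear null-homotopy for $y_l$ on $A$, so $y_l$ is also null-homotopic on $A\otimes\K(y_1,\dots,y_{l-1})$.
The long exact sequence of the mapping cone shows that
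$$
\H(A\otimes\K(y_1,\dots,y_{l-1}))\to\H(A\otimes\K(y_1,\dots,y_l))
$$
is injective.
Composing these maps for $1\le l\le n$ gives what we need.
\end{proof}

Now put $\overline R=R/(x_1,\dots,x_r)$, a local ring of depth zero, and $\overline F=F\otimes_R\overline R$, an exact tail over $\overline R$.
For $a=(a_1,\dots,a_r)$ with $1\le a_j\le2N$, set
$$
Y_a=\overline F\otimes_{\overline R}\overline R[t_1,\dots,t_r]/(t_1^{a_1},\dots,t_r^{a_r}).
$$
There is an evident homomorphism of graded algebras $A\to\HH(Y_a,Y_a)$.
It kills $\omega$, so $\sigma$ makes $Y_a$ a tail over $\overline R$.
The filtration by powers of $(t_1,\dots,t_r)$ is finite and degreewise split, and its quotients are direct sums of the tails $\overline Ft^\alpha$.
Hence $Y_a$ is exact.

Put $Y=Y_{(N,\dots,N)}$.
By Claim \ref{c2}, each $u_j$ induces a cycle of $\HH(Y,Y)$.

\begin{claim}\label{c3}
The cycle $u_1\cdots u_r\in\HH^{r(2N-1)}(Y,Y)$ is essential.
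\end{claim}

\begin{proof}[Proof of Claim \ref{c3}]
Only finitely many identities are involved, so we may work in degrees $\ll0$ throughout.
Say that $a$ is {\em null} if $\H^i(Y_a\otimes k)=0$ for $i\ll0$.

We first show that $(N,\dots,N)$ is not null.
Suppose that $a$ is null and $a_j=N$.
Let $a'$ and $a''$ be obtained from $a$ by replacing $a_j$ with $1$ and $N+1$, respectively.
The degreewise split exact sequence
$$
0\to Y_{a'}\xrightarrow{t_j^N}Y_{a''}\to Y_a\to0
$$
shows that its first map induces an isomorphism on $\H(-\otimes k)$ in degrees $\ll0$.
That map factors as $Y_{a'}\xrightarrow{t_j^{N-1}}Y_a\xrightarrow{t_j}Y_{a''}$, so it also induces zero.
Thus $a'$ is null.
If $(N,\dots,N)$ were null, it would follow that $(1,\dots,1)$ is null.
This would mean that $\H^i(F\otimes k)=0$ for $i\ll0$, contrary to $X\ne0$.

Next, let $Y^{(j)}$ be the tail $Y_a$ with $a_j=2N$ and all the other entries equal to $N$.
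The degreewise split exact sequence
$$
0\to Y\xrightarrow{t_j^N}Y^{(j)}\to Y\to0
$$
gives a connecting map $\beta_j$ on $\H(Y\otimes k)$, of degree $1-2N$.
Explicitly, lift a cycle $c$ of $Y\otimes k$ to $\tilde c\in Y^{(j)}\otimes k$ and write $\sigma\tilde c=t_j^Nc'$; then $\beta_j[c]=[c']$.
The element $u_l\tilde c$ lifts $u_lc$, and Claim \ref{c2} gives
$$
\sigma u_l\tilde c=t_l^N\tilde c-u_l\sigma\tilde c=t_j^N(\delta_{jl}\,c-u_lc'),
$$
because $t_l^N$ kills $Y^{(j)}$ for $l\ne j$.
So $\beta_ju_l+u_l\beta_j=\delta_{jl}$ on $\H(Y\otimes k)$ in degrees $\ll0$, and consequently
$$
[\beta_l,\,u_lu_{l+1}\cdots u_r]=u_{l+1}\cdots u_r\qquad(1\le l\le r).
$$
If $u_1\cdots u_r$ acted as zero in degrees $\ll0$, then so would $u_2\cdots u_r$, and eventually so would the identity.
Then $(N,\dots,N)$ would be null, which we have excluded.
\end{proof}

Put $e=-r(2N-1)-1$.
By Claim \ref{c3} and Lemma \ref{trace}(1), applied over $\overline R$, we have $\H^e\HH(Y,Y)\ne0$.

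On the other hand, put $\overline C=\HH(\overline F,\overline F)$.
By \eqref{van} and Remark \ref{tail}(3), we have $\H^i(\overline C)=0$ for $i<-r$.
The complex $\HH(Y,Y)$ is a finite iterated extension of the complexes $\HH(\overline Ft^\alpha,\overline Ft^{\alpha'})=\overline C[2|\alpha|-2|\alpha'|]$, where the entries of $\alpha$ and $\alpha'$ lie between $0$ and $N-1$.
For these indices,
$$
e+2|\alpha|-2|\alpha'|\le-r(2N-1)-1+2r(N-1)=-r-1.
$$
Hence $\H^e\HH(Y,Y)=0$, and this contradiction proves the theorem.
\end{proof}

\begin{rem}
The theorem is related to the Auslander--Reiten conjecture.
Let $R$ be a Gorenstein local domain of dimension one, and let $M$ be a nonfree finitely generated torsion-free module.
By Auslander--Reiten duality, $M$ has no negative self-extension in $\ds(R)$ exactly when $\Ext_R^i(M,M)=0$ for all $i>0$.
So for these objects, the assertion of Theorem \ref{neg} without the hypothesis on the annihilator is that conjecture.
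For $t$-structures the hypothesis costs nothing, because it can be arranged inside any nonzero heart.
\end{rem}

\section{Classification of $t$-structures of singularity categories}

In this section $R$ is again an arbitrary commutative noetherian ring.
We first use Theorem \ref{neg} to eliminate hearts, and then determine the semiorthogonal decompositions.

\begin{thm}\label{heart}
\begin{enumerate}[\rm(1)]
\item
Let $X$ be a nonzero object of $\dc(R)$ such that $\ann_R\id_X$ is a radical ideal.
Then $\Hom(X,X[i])\ne0$ for some $i<0$.
\item
Let $\T$ be a triangulated subcategory of $\dc(R)$.
Then every $t$-structure of $\T$ has zero heart.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $\p$ be a minimal prime of $\ann_R\id_X$.
Then $X_\p$ is nonzero and is killed by $\p R_\p$.
Apply Theorem \ref{neg} and Lemma \ref{basic}(1).

(2) Suppose that $H$ is a nonzero object of the heart, which is an $R$-linear abelian category.
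The module $R\cdot\id_H$ has an associated prime, so there is $a\in R$ such that $\p=\ann_R(a\cdot\id_H)$ is prime.
Factor $a\cdot\id_H$ in the heart as an epimorphism $\pi:H\to X$ followed by a monomorphism $\iota:X\to H$.
For $b\in R$ we have $b\cdot\id_X=0$ if and only if $b\iota\pi=0$.
Hence $\ann_R\id_X=\p$.
As $X$ lies in the heart, this contradicts (1).
\end{proof}

\begin{cor}\label{embed}
\begin{enumerate}[\rm(1)]
\item
No nonzero triangulated category with a bounded $t$-structure has a fully faithful exact functor to $\dc(R)$.
This applies to the bounded derived category of any nonzero abelian category.
\item
An object of $\dc(R)$ whose endomorphism ring is a division ring has a nonzero self-extension of negative degree.
In particular, $\dc(R)$ has no exceptional object and no $d$-spherical object with $d>0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), apply Theorem \ref{heart}(2) to the essential image.
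In (2), the annihilator of the identity is a prime ideal, so Theorem \ref{heart}(1) applies.
\end{proof}

By Remark \ref{stable}, only semiorthogonal decompositions are left to consider.
We test them on the residue field, a strategy used for approximations of modules in \cite{CPST,T0}.

\begin{lem}\label{res}
Let $(R,\m,k)$ be local.
Let $A\to k\xrightarrow{\eta}B\xrightarrow{\delta}A[1]$ be an exact triangle in $\dc(R)$ such that $\Hom(A,B[i])=0$ for all $i\in\ZZ$.
Then $A=0$ or $B=0$.
\end{lem}

\begin{proof}
By Lemma \ref{basic}(1)(2), we may assume that $R$ is complete and that the triangle lies in $\ds(R)$.
Writing $\eta$ as a fraction and replacing $A,B$ by isomorphic objects, we may further assume that it comes from a triangle in $\db(R)$.
Suppose that $B$ is not perfect.

By Lemma \ref{trace}(2), the morphism $\delta$ is not essential.
So $\Tor_i^R(\eta,k)$ is surjective for $i\gg0$, and hence nonzero for some $i\ge0$.
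Dualizing over $k$, we find a morphism $g:B\to k[i]$ in $\db(R)$ with $g\eta\ne0$.

Let $P$ be the minimal free resolution of $k$, let $Q$ be its subcomplex $P^{\ge-i}$, and let $\pi:Q\to k$ be the augmentation.
By minimality, restriction along $\pi$ is an isomorphism $\Hom_{\db(R)}(k,k[i])\to\Hom_{\db(R)}(Q,k[i])$.
Thus $g\eta\pi\ne0$.
Now $\rhom(Q,k)=\Hom_R(Q,k)$ is a complex of $k$-vector spaces with zero differential, so $1\mapsto\pi$ defines the first morphism in the sequence
$$
k\to\rhom(Q,k)\xrightarrow{\eta_*}\rhom(Q,B)\xrightarrow{g_*}\rhom(Q,k[i]).
$$
On $\H^0$ the composite sends $1$ to $g\eta\pi\ne0$.
Its target is a finite direct sum of shifts of $k$, so a further morphism to $k$ makes it a nonzero endomorphism of $k$, that is, an automorphism.
Therefore $k$ is a direct summand of $\rhom(Q,B)$, which lies in $\thick B$ because $Q$ is perfect.
The triangle now shows that $A\in\thick B$.
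The hypothesis gives $\Hom(A,A)=0$ in $\ds(R)$, so $A=0$.
\end{proof}

For a subcategory $\T$ and a set $W$ of primes, write $\T_W$ for the subcategory of objects of $\T$ supported in $W$.
We can now state the classification.

\begin{thm}\label{class}
Let $\T$ be either $\ds(R)$ or $\dc(R)$.
\begin{enumerate}[\rm(1)]
\item
Let $(\U,\V)$ be a $t$-structure of $\T$.
Then $W=\supp\U$ is a split subset of $\sing R$, and $(\U,\V)=(\T_W,\T_{\sing R\setminus W})$.
In particular, the $t$-structure is trivial if $R$ is local.
\item
For $\T=\dc(R)$, the assignments $\U\mapsto\supp\U$ and $W\mapsto\T_W$ are mutually inverse bijections
$$
\{\,\text{aisles in $\dc(R)$}\,\}\ \rightleftarrows\ \{\,\text{split subsets of $\sing R$}\,\}.
$$
\end{enumerate}
\end{thm}

\begin{proof}
(1) By Theorem \ref{heart}, both $\U$ and $\V$ are closed under all shifts.
The sets $W=\supp\U$ and $W'=\supp\V$ are specialization-closed subsets of $\sing R$.
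Fix $\p\in\sing R$, and take a triangle $A\to R/\p\to B\to A[1]$ with $A\in\U$ and $B\in\V$.
Its localization at $\p$ has the residue field $\kappa(\p)\ne0$ as its middle term.
By Lemmas \ref{basic}(1) and \ref{res}, exactly one of $A_\p$ and $B_\p$ is zero.

If $A_\p=0$, then $\kappa(\p)\cong B_\p$.
So $\Hom(X_\p,\kappa(\p)[i])=0$ for all $X\in\U$ and $i\in\ZZ$, and Lemma \ref{basic}(3) gives $X_\p=0$.
Thus $\p\in W'\setminus W$.
In the same way, $B_\p=0$ implies $\p\in W\setminus W'$.
Hence $\sing R$ is the disjoint union of $W$ and $W'$.

Let $X\in\T_W$, with triangle $A\to X\to B\to A[1]$ as above.
For $\p\in W'$ we have $A_\p=X_\p=0$, so $B_\p=0$.
As $B$ is supported in $W'$, it is zero, and $X\in\U$.
This proves $\U=\T_W$, and $\V=\T_{W'}$ follows symmetrically.
If $R$ is local, every nonempty specialization-closed set contains the maximal ideal, so $W$ or $W'$ is empty.

(2) Let $W$ be split, with complement $W'$ in $\sing R$.
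There are no nonzero morphisms between $\T_W$ and $\T_{W'}$, by Lemma \ref{basic}(1).
Let $X\in\T$ and $I=\ann_R\id_X$.
Each irreducible component of $\VV(I)$ lies in $W$ or in $W'$, so $\VV(I)\cap W$ is open and closed in $\VV(I)$.
The corresponding idempotent of $R/I$ acts on $X$, and splits it into a direct sum of an object of $\T_W$ and an object of $\T_{W'}$.
Hence $(\T_W,\T_{W'})$ is a $t$-structure.
Finally $\supp\T_W=W$, because for $\p\in W$ the object $R/\p$ lies in $\T_W$ and is nonzero at $\p$.
Together with (1), this gives the bijections.
\end{proof}

We end the section with two examples that mark the limits of these results.

\begin{ex}
\begin{enumerate}[(1)]
\item
A proper thick subcategory can have nontrivial semiorthogonal decompositions even if $R$ is local.
Let $R=k[x,y]/(x^2,y^2)$.
The complete resolution $\cdots\xrightarrow{x}R\xrightarrow{x}\cdots$ of $R/(x)$ stays exact under $\Hom_R(-,R/(y))$, and symmetrically.
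So $\thick(R/(x)\oplus R/(y))$ in $\ds(R)$ is a product of two nonzero categories.
\item
Commutativity is needed in Theorem \ref{heart}.
Following Schulz \cite{Sc}, take the local self-injective algebra $\Lambda=k\langle x,y\rangle/(x^2,y^2,xy+qyx)$, where $q\in k^\times$ is not a root of unity, and the module $M=\Lambda/\Lambda(x+y)$.
In the singularity category, $\Hom(M,M[i])$ is $k$ for $i=0,1$ and is zero otherwise.
Hence the extension closure of $M$ is the heart of a bounded $t$-structure of $\thick M$.
\end{enumerate}
\end{ex}

\section{$t$-structures of thick subcategories of $\db(R)$}

In $\db(R)$ there do exist objects that are killed by the maximal ideal and have no negative self-extensions, but they are only the shifts of vector spaces over the residue field.
This observation yields Theorem \ref{C}.
We start with the local case.

\begin{lem}\label{loc}
Let $(R,\m,k)$ be local, and let $(\U,\V)$ be a nontrivial $t$-structure of a triangulated subcategory $\T$ of $\db(R)$.
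Then the heart contains $k^{\oplus s}[-a]$ for some $s>0$ and $a\in\ZZ$, and the $t$-structure is bounded.
\end{lem}

\begin{proof}
Take nonzero objects $A\in\U$ and $B\in\V$.
Then $\rhom(k,\rhom(A,B))\cong\rhom(k\ltensor A,B)$ is nonzero, so $\Hom(A,B[i])\ne0$ for some $i$.
By Remark \ref{stable}, the heart contains a nonzero object $H$.

For $y\in\m$, the morphism $y\cdot\id_H$ is not invertible by Nakayama's lemma.
So its kernel or its cokernel in the heart is nonzero, and both are killed by $y$ and by $\ann_R\id_H$.
Repeating this for generators of $\m$, we may assume that $\m\cdot\id_H=0$.
The cohomology modules of $H$ are then $k$-vector spaces.
Let $a$ and $b$ be the lowest and the highest degree in which they are nonzero.
Truncation provides morphisms $H\to k[-b]\to H[a-b]$ whose composite is nonzero on $\H^b$.
Since $H$ has no negative self-extensions, $a=b$ and $H\cong k^{\oplus s}[-a]$.

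Every $A\in\U$ satisfies $\Hom(A,k[-i])=0$ for $i>a$, and hence $\H^{>a}(A)=0$.
Every $B\in\V$ satisfies $\Hom(k,B[i])=0$ for $i\le a$.
The Koszul complex $K$ on $n$ generators of $\m$ is an iterated extension of objects $k[j]$ with $j\ge0$, so $\rhom(K,B)\cong(K\otimes B)[-n]$ has no cohomology in degrees at most $a$.
By Nakayama's lemma, $\H^{\le a-n}(B)=0$.
It follows that for each $X\in\T$ and $i\gg0$ we have $\Hom(X[i],\V)=0=\Hom(\U,X[-i])$, that is, $X[i]\in\U$ and $X[-i]\in\V$.
\end{proof}

\begin{thm}\label{thick}
Let $\T$ be a nonzero thick subcategory of $\db(R)$ such that $Z=\supp\T$ is indecomposable.
Then $\T$ has a nontrivial $t$-structure if and only if $\T=\db(R)_Z$.
\end{thm}

\begin{proof}
The standard $t$-structure restricts to a nontrivial one on $\db(R)_Z$.
Conversely, let $(\U,\V)$ be a nontrivial $t$-structure of $\T$.
For a prime $\p$, let $\T_\p,\U_\p,\V_\p$ be the essential images of $\T,\U,\V$ in $\db(R_\p)$.
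Since morphisms localize, $\T_\p$ is a triangulated subcategory and $(\U_\p,\V_\p)$ is a $t$-structure of it.
This $t$-structure is nontrivial exactly when $\p$ lies in the specialization-closed set $Z_0=\supp\U\cap\supp\V$.

We claim that $Z_0=Z$.
As $Z=\supp\U\cup\supp\V$ is indecomposable, $Z_0$ is nonempty.
Let $\p\in Z_0$ and $\q\in Z$ with $\q\subseteq\p$, and choose $X\in\T$ with $X_\q\ne0$.
By Lemma \ref{loc}, one shift of $X_\p$ lies in $\U_\p$ and another in $\V_\p$.
Hence $\q\in Z_0$.
So $Z\setminus Z_0$ is specialization-closed too, and it must be empty.

It suffices to prove that $R/\p\in\T$ for all $\p\in Z$, since these modules generate $\db(R)_Z$.
By noetherian induction we may assume that $R/\q\in\T$ for all $\q\supsetneq\p$.
Then $\T$ contains every object supported in $\VV(\p)\setminus\{\p\}$.
By the claim and Lemma \ref{loc}, there is $X\in\T$ with $X_\p\cong\kappa(\p)^{\oplus s}$ for some $s>0$.
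Let $X'\in\T$ be the tensor product of $X$ with the Koszul complex on generators of $\p$.
It is supported in $\VV(\p)$, and $X'_\p\cong Y_\p$ for a nonzero finite direct sum $Y$ of shifts of $R/\p$.
Clearing a denominator gives a morphism $Y\to X'$ which is invertible at $\p$.
Its cone is supported in $\VV(\p)\setminus\{\p\}$, so it lies in $\T$.
Thus $Y\in\T$, and $R/\p\in\T$ as $\T$ is thick.
\end{proof}

\begin{rem}
Theorem \ref{thick} reduces the classification of $t$-structures of such a subcategory $\T$ to the case of $\db(R)_Z$.
When $R$ is CM-excellent of finite Krull dimension and $Z=\spec R$, this case is settled by \cite[Theorem 1.2]{T}: the aisles correspond to the filtrations of $\spec R$ by specialization-closed subsets that satisfy the weak Cousin condition.
Categories with closed support are studied in \cite{CLMP}.
\end{rem}

\end{document}
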